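\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bP}{\mathbb P}
\newcommand{\bE}{\mathbb E}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cW}{\mathcal W}
\newcommand{\cY}{\mathcal Y}
\newcommand{\dH}{\dot{\mathcal H}}
\newcommand{\one}{\mathbf 1}
\newcommand{\nn}{\mathbf n}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}

\begin{document}

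\title[Sharp random data stability of the soliton]{The focusing energy-critical wave equation with random initial data: sharp regularity, without weights or symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the ground state soliton of the focusing quintic wave equation on $\bR^3$. Kenig and Mendelson proved that it is stable, in codimension one and with high probability, under randomized radial perturbations in $\dot H^s\times H^{s-1}$, $s>5/6$, which satisfy a weighted Sobolev condition. For the same randomization we prove stability for every $s>1/2$, with no weighted condition and no symmetry assumption. The scale and the velocity of the soliton converge, and the remainder scatters. The range is optimal: the statement fails at $s=1/2$, and below $1/2$ there is in general no local solution in $L^6_{t,x}$. For the Wiener randomization we obtain stability for $s>1/6$.
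\end{abstract}

\maketitle

\section{Introduction}

This paper concerns real-valued solutions of the Cauchy problem
\begin{equation}\label{nlw}
\partial_t^2\psi-\Delta\psi=\psi^5,\qquad (\psi,\partial_t\psi)|_{t=0}=(\psi_0,\psi_1),\qquad x\in\bR^3 .
\end{equation}
We write $\cH^s=\dot H^s\times H^{s-1}$ and $\dH^s=\dot H^s\times\dot H^{s-1}$. The equation is critical in the energy space $\dH^1$, and it is ill-posed below it \cite{CCT}. It has the stationary solutions $\phi_a=(3a)^{1/4}(1+a|x|^2)^{-1/2}$. Their Lorentz transforms are the traveling waves $Q_{a,\ell}(x-t\ell)$, where
\[
Q_{a,\ell}(z)=(3a)^{1/4}\Big(1+a|z|^2+a\frac{(\ell\cdot z)^2}{1-|\ell|^2}\Big)^{-1/2},\qquad a>0,\quad |\ell|<1 .
\]
We set $\phi=\phi_1$ and
\[
U=5\phi^4=15\la x\ra^{-4},\qquad H=-\Delta-U .
\]
The linearized operator $H$ has one negative eigenvalue $-\kappa^2$, with normalized eigenfunction $Y$. At zero energy it has the resonance $\Lambda_0=\partial_a\phi_a|_{a=1}$ and the eigenfunctions $\Lambda_j=\partial_j\phi$, $1\le j\le3$.

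Because of the negative eigenvalue, $\phi$ can only be stable in codimension one. Krieger and Schlag \cite{KS} proved such a result, with convergence of the scale, for compactly supported radial perturbations in $H^3\times H^2$. Beceanu \cite{Bec} extended it to even perturbations in
\[
\cB=\{f\in\dH^1:\ \nabla f_0,\ f_1\in L^{3/2,1}\}.
\]
Krieger, Nakanishi and Schlag \cite{KNS} constructed a center-stable manifold in the energy space without symmetry. In that topology the scale need not converge, see Donninger and Krieger \cite{DK}.

Since the works of Bourgain \cite{Bou} and of Burq and Tzvetkov \cite{BT}, random data have been used to go below the critical regularity. Kenig and Mendelson \cite{KM} brought this approach to the soliton. They randomized the data over unit annuli in the distorted frequency space of $H$. They then proved codimension one stability, with high probability, for radial $f\in\cH^s$ with $s>5/6$. Their theorem assumes a Lorentz condition on the low frequencies of $f$, together with the weighted condition
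\begin{equation}\label{KMweight}
\la x\ra^{1-\nu}|\nabla|^{s_1}f_0,\quad \la x\ra^{1-\nu}\la\nabla\ra^{s_1-1}f_1\in L^2,\qquad s_1>3\nu>0 .
\end{equation}
We are not aware of a later improvement of this theorem. Randomization over ordinary annuli is due to Bringmann \cite{Br1}, who used it in \cite{Br2} to prove stability of the ODE blowup under radial perturbations with $s>7/10$. Camps \cite{Camps} treated random perturbations of small ground states of a Schr\"odinger equation.

We lower the exponent $5/6$ to $1/2$, which we show to be optimal, and we remove both \eqref{KMweight} and the radial symmetry.

\subsection{Statement of the main theorems and discussion of methods}

Let $W_0(t)f=\cos(t|\nabla|)f_0+|\nabla|^{-1}\sin(t|\nabla|)f_1$, and let
\[
\cG G(t,x)=\int_{\bR^3}\frac{G(t-|x-x'|,x')}{4\pi|x-x'|}\,dx'
\]
be the retarded propagator. A \emph{solution} of \eqref{nlw} is a function $\psi\in L^5_{\rm loc}$ which satisfies $\psi=W_0(t)(\psi_0,\psi_1)+\cG(\one_{t>0}\psi^5)$.

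Let $f=f_{lo}+f_{hi}$ be a smooth radial splitting into low and high frequencies. We measure the data by
\[
\|f\|_{\cY_s}=\|f_{hi}\|_{\cH^s}+\|f_{lo}\|_{\cD},\qquad \cD=(\dH^0\cap\dH^1)+\cB .
\]
The solutions are measured in the spaces
\[
S^s=\begin{cases}
\big(L^6_xL^\infty_t+L^5_tL^{10}_x\big)\cap L^6_{t,x}\cap L^{r(s)}_{t,x}, & \frac12\le s<\frac7{10},\\[3pt]
L^5_tL^{10}_x\cap L^6_{t,x}\cap L^8_{t,x}, & \frac7{10}\le s\le1,
\end{cases}
\]
where $r(s)=\min(8,\frac3{1-s})$. These spaces decrease with $s$, and we write $S=S^{1/2}$ for the largest. The randomization $f^\omega$ is that of \cite{KM}; it is recalled in Definition \ref{def:rand}.

\begin{theorem}\label{thm:main}
Let $1/2<s<1$. There are $\eps_0,c,C>0$ with the following property. Let $0<\eps<\eps_0$, and let $f$ satisfy $\|f\|_{\cY_s}\le\eps$ and $\la\kappa f_0+f_1,Y\ra=0$. Then there are an event $\Omega_\eps$ with
\[
\bP(\Omega_\eps)\ge1-Ce^{-c\eps^2/\|f\|_{\cH^s}^2}
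\]
and a measurable function $h:\Omega_\eps\to[-C\eps^2,C\eps^2]$ such that, for $\omega\in\Omega_\eps$, the equation \eqref{nlw} with data
\begin{equation}\label{data}
(\phi,0)+f^\omega+h(\omega)(Y,\kappa Y)
\end{equation}
has a solution $\psi$ for all $t\ge0$, unique in $S([0,T])$ for every $T$, and the following hold.
\begin{enumerate}
\item[(i)] There are functions $a,\ell,y$ with $(a,\ell,y)(0)=(1,0,0)$ such that
\[
\big\|\psi-Q_{a(t),\ell(t)}(x-y(t))\big\|_{S^s(\bR_+)}+\|(\dot a,\dot\ell)\|_{L^1\cap L^\infty}+\|\dot y-\ell\|_{L^2\cap L^\infty}\le C\eps .
\]
In particular $(a,\ell)$ has a limit $(a_\infty,\ell_\infty)$. If $f$ is radial, then $\ell=y=0$.
\item[(ii)] Let $Q_\infty=Q_{a_\infty,\ell_\infty}$. There is $f_+\in\dH^s+\dH^1$ such that the free wave $F_+=W_0(t)(f^\omega+f_+)$ satisfies
\[
(\psi-F_+,\partial_t\psi-\partial_tF_+)(t)-(Q_\infty,-\ell_\infty\cdot\nabla Q_\infty)(\cdot-y(t))\longrightarrow0
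\]
in $\dH^s+\dH^1$ as $t\to\infty$. If $s\ge7/10$, this holds with $\dH^1$ in place of $\dH^s+\dH^1$.
\end{enumerate}
No other value of $h(\omega)$ in $[-C\eps,C\eps]$ gives a global solution satisfying \textup{(i)}.
\end{theorem}

\begin{remark}
The norm of $\cY_s$ is translation invariant. It is bounded by the norm $\widetilde X_s$ of \cite{KM}, see Remark \ref{rem:compare}, and the weighted norm of \cite{KM} plays no role. Moreover $S^s\subset L^8_{t,x}$ for $s\ge5/8$. Thus for radial $f$ and $s>5/6$, part \textup{(i)} gives the conclusion of the main theorem of \cite{KM} under weaker hypotheses.
\end{remark}

The next theorem shows that the condition $s>1/2$ cannot be relaxed. It also shows that $s\ge5/8$ is the exact range for the $L^8_{t,x}$ bound.

\begin{theorem}\label{thm:sharp}
In each of the following cases there is a radial $f=(f_0,0)$, with $f_{lo}=0$ and the stated regularity, for which the following holds almost surely. For all $T>0$, $\lambda\ne0$ and $v\in\dH^1$, the equation \eqref{nlw} with data $v+\lambda f^\omega$ has no solution in $\mathcal X$.
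\begin{enumerate}
\item[(a)] $f\in\cH^{1/2}$ and $\mathcal X=S([0,T])$.
\item[(b)] $f\in\cH^s$ for all $0\le s<1/2$, and $\mathcal X=L^6_{\rm loc}([0,T]\times\bR^3)$.
\item[(c)] $f\in\cH^s$ for all $0\le s<5/8$, and $\mathcal X=L^8_{\rm loc}([0,T]\times\bR^3)$.
\end{enumerate}
\end{theorem}

One can also arrange the orthogonality condition of Theorem \ref{thm:main}, by adding a multiple of $(Y,\kappa Y)$ to $f$. Almost surely, this changes $f^\omega$ by an element of $\dH^1$.

Since we need no symmetry, we can also use the Wiener randomization \cite{ZF,LM,BOP}, which allows rougher data. We do not claim that the exponent below is optimal.

\begin{theorem}\label{thm:wiener}
Let $1/6<s<1$, let $f\in\cY_s$, and let $f^\omega$ be its Wiener randomization \eqref{wiener}. For $0<\eps<\eps_0$, with probability at least $1-Ce^{-c\eps^2/\|f\|^2_{\cY_s}}$, there is a unique $h\in[-C\eps,C\eps]$ for which the solution with data \eqref{data} is global and satisfies the estimate in \textup{(i)} with $S$ in place of $S^s$. This solution satisfies \textup{(ii)} in $\dH^{1/2}+\dH^1$, and $|2\kappa h+\la\kappa f_0^\omega+f_1^\omega,Y\ra|\le C\eps^2$.
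\end{theorem}

Theorems \ref{thm:main} and \ref{thm:wiener} follow from one deterministic statement, Proposition \ref{prop:det}. Applied to data in $\cB$, it also gives asymptotic stability in Beceanu's space without the evenness assumption. We do not prove Lipschitz dependence on the data.

The proof has three main steps. First, a distorted annular piece of $f$ is localized to an ordinary annulus, up to an error which is one derivative smoother. We may therefore work with the free flow. The Stein--Tomas theorem then places the random free wave in $L^6_xL^\infty_t$ for $s>1/2$. Such reversed norms were used for \eqref{nlw} by Beceanu and Goldberg \cite{BG}, and then in \cite{Bec,KM}. A moving soliton does not belong to $L^6_xL^\infty_t$, so we put the waves that it emits in $L^5_tL^{10}_x$ instead.

Second, we estimate the linearized flow in a frame which moves with the soliton, and we only use a local $L^2_t$ norm. Free waves obey such estimates along timelike curves; the bounds in Section \ref{ss:curve} are of the kind proved by G.~Chen \cite{Chen}. We compare the modulated soliton with the retarded field of its own source. A retarded correction to a moving profile also appears in the work of X.~Chen, Holmer and Shen \cite{CHS} on a different problem. The modulation parameters are defined by a damped differential equation, and the linear estimate reduces to Plancherel's theorem and the Fredholm alternative.

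Third, these estimates only give $(\dot a,\dot\ell)\in L^2$, which does not keep $(a,\ell)$ bounded. In \cite{KM} the scale is controlled through a local $L^1_t$ bound on the random wave, and that bound is the reason for \eqref{KMweight}. We instead test the equation against the zero modes of the soliton at its current parameters. Each term which is linear in the radiation is then the time derivative of an $L^2$ function, up to an integrable error. This is Lemma \ref{lem:param}. The number $h$ is found by a shooting argument of the type used in \cite{CMM}.

\subsection*{Organization of paper}
Section \ref{sec:prelim} lists the known results that we use and gives the local theory. Section \ref{sec:rand} describes the randomization. The deterministic linear estimates are in Section \ref{sec:lin}, and the probabilistic ones are in Section \ref{sec:prob}. Theorems \ref{thm:main} and \ref{thm:wiener} are proved in Section \ref{sec:shoot}, and Theorem \ref{thm:sharp} in the Appendix.

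\subsection*{Notation}
We write $A\lesssim B$ for $A\le CB$, where $C$ may depend on $s$ and on fixed cutoff functions. We set $\la x\ra=(1+|x|^2)^{1/2}$, $\hat d=d/|d|$ for $d\in\bR^3\setminus\{0\}$, and
\[
\|v\|_{L^{2,-2}}=\|\la z\ra^{-2}v\|_{L^2},\qquad E(I)=L^2_t(I;L^{2,-2}),\qquad E_T=E((-\infty,T]).
\]
A norm written without a time interval is taken over $\bR$. Functions on a time interval are extended by zero when $\cG$ is applied to them. The soliton parameters are $p=(a,\ell)$, with $p_*=(1,0)$, and we always have $|p-p_*|\le1/10$.

\section{Preliminaries}\label{sec:prelim}

We use the following known results.

\smallskip
\noindent\emph{Spectral theory.} The eigenvalue $-\kappa^2$ is simple, it is the only negative eigenvalue of $H$, and $Y$ is a radial Schwartz function \cite{KS,Bec}. The solutions of $Hv=0$ in $\dot H^1$ are spanned by $\Lambda_0,\dots,\Lambda_3$ \cite{BE}. For $\re\zeta\ge0$, let $R(\zeta)$ be convolution with $e^{-\zeta|x|}/(4\pi|x|)$. Since
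\begin{equation}\label{HS}
\iint\la z\ra^{-4}|z-z'|^{-2}\la z'\ra^{-4}\,dz\,dz'<\infty,
\end{equation}
the operator $R(\zeta)U$ is Hilbert--Schmidt on $L^{2,-2}$. It is continuous in $\zeta$, and analytic for $\re\zeta>0$. Its operator norm tends to zero as $|\zeta|\to\infty$, and $I-R(\zeta)U$ is invertible for $\zeta\in i\bR\setminus\{0\}$. These last two facts follow from the limiting absorption principle and the absence of positive eigenvalues \cite{Agmon,Kato}.

\smallskip
\noindent\emph{Strichartz estimates} \cite{KT}. Call $(q,r)$ admissible if $2<q\le\infty$, $2\le r<\infty$ and $\frac1q+\frac1r\le\frac12$. For admissible pairs with $\frac1q+\frac3r=\frac32-\gamma=\frac1{\tilde q'}+\frac3{\tilde r'}-2$,
\[
\|W_0(t)f\|_{L^q_tL^r_x}\lesssim\|f\|_{\dH^\gamma},\qquad \|\cG G\|_{L^q_tL^r_x}\lesssim\|G\|_{L^{\tilde q'}_tL^{\tilde r'}_x}.
\]
Since $L^{3/2,1}\cap L^2\subset L^{9/5}\subset\dot H^{-1/6}$, it follows that
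\begin{equation}\label{strD}
\|W_0(t)f\|_{S^1}\lesssim\|f\|_{\dH^{5/6}\cap\dH^1}\lesssim\|f\|_{\cD}.
\end{equation}
Also, $W_0(t)f\in S^1([0,T])$ for $f\in\dH^1$ and finite $T$. The Christ--Kiselev lemma \cite{CK} says that a bounded integral operator between Banach-valued $L^2_t$ and $L^q_t$ spaces, $q>2$, remains bounded when its kernel is restricted to $t'<t$.

\smallskip
\noindent\emph{The Stein--Tomas theorem} \cite[Chapter IX]{Stein}. For $4\le r\le\infty$ and $\lambda>0$,
\begin{equation}\label{ST}
\Big\|\int_{|\xi|=\lambda}e^{ix\cdot\xi}g(\xi)\,dS(\xi)\Big\|_{L^r_x}\lesssim\lambda^{1-3/r}\|g\|_{L^2(|\xi|=\lambda)} .
\end{equation}
By Plancherel's theorem in $t$ and Minkowski's inequality, this gives
\begin{equation}\label{STrev}
\|e^{it|\nabla|}g\|_{L^r_xL^2_t}\lesssim\|g\|_{\dot H^{1-3/r}},\qquad 4\le r\le\infty .
\end{equation}

\smallskip
\noindent\emph{Gaussian variables} \cite[Chapter 3]{LT}. For independent standard Gaussians $g_n$ and $m\ge2$, we have $\|\sum c_ng_n\|_{L^m_\omega}\lesssim\sqrt m\,\|c\|_{\ell^2}$. If $\|X\|_{L^m_\omega}\le A\sqrt m$ for all large $m$, then $\bP(|X|>\lambda)\le Ce^{-c\lambda^2/A^2}$. A countable supremum of continuous seminorms of a Gaussian vector is either almost surely infinite or has finite expectation (the zero-one law and Fernique's theorem). Finally, if a centered Gaussian vector satisfies $\bE|X_i-X_j|^2\ge A^2$ for $1\le i<j\le M$, then $\bE\max_i X_i\gtrsim A\sqrt{\log M}$ (Sudakov's inequality).

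\smallskip
We now turn to the local theory in $S^s$, for $1/2\le s\le1$.

\begin{lemma}\label{lem:quintic}
We have $\|\cG(|u|^4|w|)\|_{S^s}\lesssim\|u\|_{S^s}^4\|w\|_{S^s}$.
\end{lemma}

\begin{proof}
The kernel of $\cG$ is positive and $S^s$ is a Banach lattice. By homogeneity and $|u|^4|w|\le|u|^5+|w|^5$, we may assume that $w=u$ and $\|u\|_{S^s}=1$. Write $u=u'+u''$ with $u'\in L^6_xL^\infty_t$ and $u''\in L^5_tL^{10}_x$, taking $u'=0$ if $s\ge7/10$. Put $u_1=u\one_{|u'|>|u''|}$ and $u_2=u-u_1$. Then
\begin{equation}\label{split}
|u|^5=|u_1|^5+|u_2|^5,\qquad \|u_1\|_{L^6_xL^\infty_t}+\|u_2\|_{L^5_tL^{10}_x}\lesssim1 .
\end{equation}

For $1\le q\le\infty$, Minkowski's inequality gives
\begin{equation}\label{mink}
\|\cG G(\cdot,x)\|_{L^q_t}\le\int\frac{\|G(\cdot,x')\|_{L^q_t}}{4\pi|x-x'|}\,dx' .
\end{equation}
By the Hardy--Littlewood--Sobolev and H\"older inequalities, it follows that
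\[
\|\cG|u_1|^5\|_{L^r_xL^q_t}\lesssim\|u_1\|_{L^6_xL^\infty_t}^4\|u_1\|_{L^r_xL^q_t},\qquad 3<r<\infty .
\]
We use this with $(r,q)=(6,\infty)$, $(6,6)$ and $(r(s),r(s))$.

Next, $|u_2|^5$ is bounded in $L^1_tL^2_x$. It is also bounded in $L^{30/29}_tL^{30/17}_x$, by placing one factor in $L^6_{t,x}$. The pair $(30,30/13)$ is admissible, so the Strichartz estimates bound $\cG|u_2|^5$ in $S^1$.
\end{proof}

\begin{lemma}\label{lem:local}
Suppose that $L\in S^s([0,T])$ for all finite $T$. The equation $\psi=L+\cG(\one_{t>0}\psi^5)$ has a unique maximal solution with $\psi\in S^s([0,T])$ for all $T<T_{\max}$. If $T_{\max}<\infty$, these norms are unbounded. For fixed $T<T_{\max}$, the solution exists on $[0,T]$ for all nearby $L$, and it depends continuously on $L$ in $S^s([0,T])$.
\end{lemma}

\begin{proof}
We first show that for every $u\in S^s$,
\begin{equation}\label{abscont}
\|u\|_{S^s(J)}\to0\quad\text{as the length of the interval $J$ tends to }0 .
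\end{equation}
Only the component $u'\in L^6_xL^\infty_t$ needs an argument. Let $A_M$ be the set of $x$ with $|x|\le M$ and $\|u'(\cdot,x)\|_{L^\infty_t}\le M$. For large $M$ the function $u'\one_{A_M^c}$ is small in $L^6_xL^\infty_t$. The norm of $u'\one_{A_M}$ in $L^5_t(J;L^{10}_x)$ is at most $C_M|J|^{1/5}$. This proves \eqref{abscont}.

If $\psi$ is a solution on $[0,T]$, then $L+\cG(\one_{[0,T]}\psi^5)$ is small on a short interval to the right of $T$. Hence $\psi$ extends, by Lemma \ref{lem:quintic} and the contraction principle. For two solutions and a partition of $[0,T]$ into consecutive intervals $J_i$, the same lemma gives
\[
\|\psi-\psi'\|_{S^s(J_i)}\le\|L-L'\|_{S^s(J_i)}+C\sum_{j\le i}\big(\|\psi\|_{S^s(J_j)}+\|\psi'\|_{S^s(J_j)}\big)^4\|\psi-\psi'\|_{S^s(J_j)} .
\]
Choose the partition by \eqref{abscont}. Induction on $i$ and a continuity argument give uniqueness and stability.

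Finally, suppose that the norms stay bounded as $T\uparrow T_{\max}<\infty$. Decompose $\one_{[0,T]}\psi$ in the sum space. By Mazur's lemma, convex combinations of the $L^5_tL^{10}_x$ components converge almost everywhere along a sequence $T\uparrow T_{\max}$. Fatou's lemma then gives $\psi\in S^s([0,T_{\max}])$, so $\psi$ extends. This is a contradiction.
\end{proof}

\section{Randomization procedure}\label{sec:rand}

Fix $k_0\ge1$. For $k\ge k_0$ let $\chi_k:\bR\to[0,1]$ be a Borel function supported in $[k-\frac12,k+\frac32]$, and assume that $\sum_k\chi_k=1$ near $+\infty$. Set $P_k=\chi_k(\sqrt H)\one_{(0,\infty)}(H)$. Since $U$ is bounded, $\|(H+M)^{\gamma/2}g\|_{L^2}\sim\|g\|_{H^\gamma}$ for $|\gamma|\le2$ and a large fixed $M$. Hence the $P_k$ act on these Sobolev spaces.

\begin{definition}\label{def:rand}
Let $g_k,g_k'$ be independent standard real Gaussians. We set
\[
f^\omega=f_{lo}+\Big(I-\sum_{k\ge k_0}P_k\Big)f_{hi}+\sum_{k\ge k_0}\big(g_kP_kf_{0,hi},\ g_k'P_kf_{1,hi}\big).
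\]
\end{definition}

For radial $f$ and smooth $\chi_k$ this is the randomization of \cite{KM}. It preserves $\la\kappa f_0+f_1,Y\ra$, because $P_kY=0$.

For the Wiener randomization, fix a real even $\chi\in C_c^\infty(\bR^3)$ with $\sum_{k\in\bZ^3}\chi(\cdot-k)=1$. Let $g_k,g'_k$ be standard complex Gaussians, independent apart from the relations $g_{-k}=\overline{g_k}$ and $g'_{-k}=\overline{g'_k}$. Then
\begin{equation}\label{wiener}
f^\omega=\sum_{k\in\bZ^3}\big(g_k\,\chi(-i\nabla-k)f_0,\ g'_k\,\chi(-i\nabla-k)f_1\big).
\end{equation}

We compare $P_k$ with the ordinary projections $\Pi_j=\one_{[j,j+1)}(|\nabla|)$. The tool is a form of the Davis--Kahan inequality \cite{DaKa}.

\begin{lemma}\label{lem:DK}
Let $A,B$ be the operators $H,-\Delta$ in either order. Let $I$ be a compact interval and $J$ a Borel set at distance $\lambda>0$ from $I$. Then $\|\one_J(B)\one_I(A)\|_{L^2\to L^2}\le15/\lambda$. In particular,
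\begin{equation}\label{offdiag}
\|\Pi_jP_kg\|_{L^2}\lesssim\frac{\|P_kg\|_{L^2}}{(j+k)|j-k|},\qquad |j-k|\ge3 .
\end{equation}
\end{lemma}

\begin{proof}
Let $I=[c-r,c+r]$ and $X=\one_J(B)\one_I(A)$. The identity
\[
(B-c)X=X(A-c)+\one_J(B)(B-A)\one_I(A)
\]
gives $(r+\lambda)\|X\|\le r\|X\|+\|U\|_{L^\infty}$. For \eqref{offdiag}, take $A=H$, $I=[(k-\frac12)^2,(k+\frac32)^2]$ and $J=[j^2,(j+1)^2)$.
\end{proof}

\begin{lemma}\label{lem:decomp}
Let $0<s<1$ and $f\in\cY_s$. The randomization of Definition \ref{def:rand} can be written as
\[
f^\omega=f^\flat+\sum_ng_n(e_n'+e_n''),\qquad \|f^\flat\|_{\cD}\lesssim\|f\|_{\cY_s},
\]
with independent standard Gaussians $g_n$. Here $e_n'$ has Fourier support in $||\xi|-k_n|\le3$ for some $k_n\ge1$, and
\[
\sum_nk_n^{2s}\big(\|e_n'\|_{\dH^0}^2+\|e_n''\|^2_{\dH^0\cap\dH^1}\big)\lesssim\|f_{hi}\|_{\cH^s}^2 .
\]
\end{lemma}

\begin{proof}
Suppose that $g=\one_{[1/4,\infty)}(H)g$. Then $g=H\tilde g$ with $\|\tilde g\|_{H^1}\lesssim\|g\|_{H^{-1}}$. Since $U\tilde g\in L^{6/5}\subset\dot H^{-1}$, we get
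\begin{equation}\label{Hminus}
\|g\|_{\dot H^{-1}}\lesssim\|g\|_{H^{-1}} .
\end{equation}
The operator $I-\sum P_k$ maps $H^{-1}$ to $H^1$. Moreover, both $f_{1,hi}$ and $\sum P_kf_{1,hi}$ lie in $\dot H^{-1}$, the latter by \eqref{Hminus}. This gives the bound for $f^\flat=f_{lo}+(I-\sum P_k)f_{hi}$.

Let $e_n$ enumerate the pairs $(P_kf_{0,hi},0)$ and $(0,P_kf_{1,hi})$, and let $k_n$ be the corresponding $k$. Put $e_n'=\sum_{|j-k_n|\le2}\Pi_je_n$ and $e_n''=e_n-e_n'$. By \eqref{offdiag}, the function $r_k=\sum_{|j-k|\ge3}\Pi_jP_kg$ satisfies
\[
\|r_k\|_{H^1}+k\|r_k\|_{L^2}\lesssim\|P_kg\|_{L^2}.
\]
By \eqref{Hminus}, both $r_k$ and $P_kg-r_k$ have $\dot H^{-1}$ norm $\lesssim k^{-1}\|P_kg\|_{L^2}$. It remains to use the spectral theorem, which gives
\[
\sum_k\big(k^{2s}\|P_kf_{0,hi}\|_{L^2}^2+k^{2s-2}\|P_kf_{1,hi}\|_{L^2}^2\big)\lesssim\|f_{hi}\|^2_{\cH^s}.\qedhere
\]
\end{proof}

\begin{remark}\label{rem:compare}
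For radial $f$, put $\tilde f=f-\la f,Y\ra Y-\sum P_kf_{hi}$. The norm $\widetilde X_s$ of \cite{KM} is
\[
\|f\|_{\cH^s}+\||\nabla|^s\tilde f_0\|_{L^{3/2,1}}+\|\la\nabla\ra^{s-1}\tilde f_1\|_{L^{3/2,1}}.
\]
For $s<1$, the symbol $\xi|\xi|^{-s}$, cut off to low frequencies, has an integrable kernel. Hence this norm controls $\tilde f_{lo}$ in $\cB$. It also controls $(\sum P_kf_{hi})_{lo}$ in $\dH^0\cap\dH^1$, by \eqref{Hminus}. Since $Y$ is a Schwartz function, we obtain $\|f\|_{\cY_s}\lesssim\|f\|_{\widetilde X_s}$.
\end{remark}

\section{Estimates for the linearized flow}\label{sec:lin}

\subsection{Waves in a moving frame}\label{ss:curve}
By a \emph{curve} we mean a function $y\in C^1(\bR;\bR^3)$ with $y=0$ for $t\le0$ and $|\dot y|\le1/10$. We write $\ell=\dot y$ and $u^\sharp(t,z)=u(t,z+y(t))$. All constants below are independent of the curve. The norm of $S^1$ is not changed by $\sharp$.

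\begin{lemma}\label{lem:free}
Let $F=W_0(t)f$ and $0\le\gamma\le1$. Then
\begin{gather}
\|F^\sharp\|_{L^\infty_zL^2_t}\lesssim\|f\|_{\dH^1},\qquad \|F^\sharp\|_{L^\infty_zL^1_t}\lesssim\|f\|_{\cB},\qquad \|F^\sharp\|_E\lesssim\|f\|_{\dH^\gamma},\label{free}\\
\Big\|\int e^{\pm it|\nabla|}G(t)\,dt\Big\|_{\dot H^{-\gamma}}+\|\cG G\|_{S^1}\lesssim\|\la z\ra^2G^\sharp\|_{L^2_{t,z}} .\label{dual}
\end{gather}
\end{lemma}

\begin{proof}
It suffices to prove \eqref{free} for $t>0$. For fixed $z$, the map $(t,\theta)\mapsto x'=z+y(t)+t\theta$ is a bijection from $(0,\infty)\times\mathbb S^2$ onto $\bR^3\setminus\{z\}$, with $dx'\sim t^2\,dt\,d\theta$ and $|x'-z|\sim t$. Kirchhoff's formula gives
\[
|F^\sharp(t,z)|\lesssim t\int_{\mathbb S^2}g(x')\,d\theta,\qquad g=|\nabla f_0|+|f_1|+\frac{|f_0|}{|\cdot-z|}.
\]
Hence $\|F^\sharp(\cdot,z)\|_{L^2_t}\lesssim\|g\|_{L^2}$ and $\|F^\sharp(\cdot,z)\|_{L^1_t}\lesssim\int g(x')|x'-z|^{-1}dx'$. In both expressions, Hardy's inequality bounds the term containing $f_0$ by the term containing $\nabla f_0$. Since $|x|^{-1}\in L^{3,\infty}$, the first two estimates follow. The first implies the third for $\gamma=1$.

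For $\gamma=0$, write $f_1=\operatorname{div}\mathbf f$ with $\|\mathbf f\|_{L^2}=\|f_1\|_{\dot H^{-1}}$. The map $(f_0,\mathbf f)\mapsto F(t)$ is bounded on $L^2$, and its kernel is supported in $|x-x'|=t$. Thus for every $z_0$,
\[
\int_{|z-z_0|\le1}|F^\sharp(t,z)|^2dz\lesssim\int_{||x'-z_0-y(t)|-t|\le1}\big(|f_0|^2+|\mathbf f|^2\big)\,dx' .
\]
Each $x'$ lies in the last region for a set of times of length at most $4$. We integrate in $t$ and sum over unit balls against the integrable weight $\la z_0\ra^{-4}$. This proves the case $\gamma=0$, and interpolation gives the other values of $\gamma$.

The first term in \eqref{dual} is bounded by duality. For the second, combine that bound for $\gamma=0$ and $\gamma=1/6$ with \eqref{strD}. Then apply the Christ--Kiselev lemma, with the weight $\la x-y(t')\ra^{-2}$ included in the kernel.
\end{proof}

Define $\cG_y$ by $\cG_yG^\sharp=(\cG G)^\sharp$. For $d=z-z'$, let $\tau=\tau(t,d)$ be the unique solution of $\tau=|d+y(t)-y(t-\tau)|$, and set $\nn=(d+y(t)-y(t-\tau))/\tau$. The change of variables $z'=x'-y(t-|x-x'|)$ has Jacobian $1-\nn\cdot\ell(t-\tau)$. It gives the Li\'enard--Wiechert formula
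\begin{equation}\label{LW}
\cG_yG(t,z)=\int\frac{G(t-\tau,z')}{4\pi\tau\,(1-\nn\cdot\ell(t-\tau))}\,dz' .
\end{equation}
From the equation for $\tau$ we obtain
\begin{equation}\label{tau}
\tfrac12|d|\le\tau\le2|d|,\qquad \partial_t(t-\tau)=\frac{1-\nn\cdot\ell(t)}{1-\nn\cdot\ell(t-\tau)}\sim1 .
\end{equation}
Therefore \eqref{mink} also holds for $\cG_y$, up to a constant.

Formula \eqref{LW} is equally valid for the straight line $y=t\ell$. In that case its kernel is
\[
\Theta_\ell(d)=\frac1{4\pi}\big((1-|\ell|^2)|d|^2+(\ell\cdot d)^2\big)^{-1/2}.
\]
This function is even in $d$. A linear change of variables in $\phi_a=R(0)\phi_a^5$ shows that
\begin{equation}\label{static}
\Theta_\ell*Q_p^5=Q_p,\qquad p=(a,\ell).
\end{equation}

\begin{lemma}\label{lem:pert}
Let $\lambda\ge0$. The operator $e^{-\lambda t}\cG_yUe^{\lambda t}$ is bounded on $E$, and
\[
\|e^{-\lambda t}(\cG_y-\cG)Ue^{\lambda t}\|_{E\to E}\to0\quad\text{as }\|\ell\|_{L^\infty}\to0 .
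\]
\end{lemma}

\begin{proof}
The conjugation multiplies the kernel by $e^{-\lambda\tau}\le1$. Boundedness follows from \eqref{mink} and \eqref{HS}. For the same reason, the part of the kernel with $\max(|z|,|z'|)>M$ has small norm for large $M$, uniformly in $y$.

For the remaining part we use
\[
(\cG_y-\cG)G(t)=\int_0^\infty\big(e^{(y(t)-y(t-\sigma))\cdot\nabla}-1\big)\frac{\sin(\sigma|\nabla|)}{|\nabla|}G(t-\sigma)\,d\sigma .
\]
By \eqref{tau}, only $\sigma\le4M$ contributes. The multiplier in the integrand is bounded by $\sigma\|\ell\|_{L^\infty}$, so this part has norm at most $C_M\|\ell\|_{L^\infty}$.
\end{proof}

\begin{lemma}\label{lem:nonlin}
We have
\[
\iint\la z\ra^{-1}|u^\sharp|^5\,dz\,dt+\big\|\cG_y|u^\sharp|^5\big\|_E\lesssim\big(\|u\|_S+\|u^\sharp\|_E\big)^5 .
\]
\end{lemma}

\begin{proof}
By H\"older's inequality the first term is at most $\|u^\sharp\|_E^{1/2}\|u\|_{L^6_{t,x}}^{9/2}$. Let $w=\cG_y|u^\sharp|^5$. We have $\int\la z\ra^{-4}|z-z'|^{-1}dz\lesssim\la z'\ra^{-1}$. So by \eqref{mink} with $q=1$, the first term controls $w$ in $L^1(\la z\ra^{-4}dz\,dt)$. Lemma \ref{lem:quintic} controls $w$ in $L^6$ of the same measure. Interpolation gives the $L^2$ bound.
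\end{proof}

\subsection{The field of a modulated soliton}
By a \emph{path} we mean a locally absolutely continuous function $p=(a,\ell)$ on $\bR$ such that $p=p_*$ for $t\le0$, $\dot p\in L^2$, and
\[
\delta:=\sup_t|p(t)-p_*|\le1/10 .
\]
Its curve is $y(t)=\int_0^t\ell$. We study the difference
\[
D(t,z)=\cG_y\big(Q^5_{p(\cdot)}\big)(t,z)-Q_{p(t)}(z).
\]

Let $v$ be the mean of $\ell$ over $[t-\tau,t]$. Then $\tau=|d|\,\vartheta(\hat d,v)$, where $\vartheta$ is the positive root of $\vartheta=|\hat d+\vartheta v|$. This root is smooth in $(\hat d,v)$. Put
\[
\Phi(v,p)=\frac{Q_p^5(z')}{4\pi\big(\vartheta-(\hat d+\vartheta v)\cdot\ell\big)},\qquad \vartheta=\vartheta(\hat d,v),\quad p=(a,\ell).
\]
We suppress the dependence on $(\hat d,z')$. The function $\Phi$ and its derivatives in $(v,p)$ are $O(\la z'\ra^{-5})$. By \eqref{LW} and \eqref{static},
\begin{equation}\label{Dformula}
D(t,z)=\int\big[\Phi(v,p(t-\tau))-\Phi(\ell(t),p(t))\big]\frac{dz'}{|d|}.
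\end{equation}
We will linearize this formula at a point $\bar p=(\bar a,\bar\ell)$. Set $\bar\tau=|d|\vartheta(\hat d,\bar\ell)$, and define a row vector $K_{\bar p}(\sigma,z)$ by
\begin{equation}\label{K}
K_{\bar p}(\sigma,z)\,\dot p=-\int\one_{0<\sigma<\bar\tau}\Big[\partial_p\Phi(\bar\ell,\bar p)\cdot\dot p+\Big(1-\frac\sigma{\bar\tau}\Big)\partial_v\Phi(\bar\ell,\bar p)\cdot\dot\ell\Big]\frac{dz'}{|d|}
\end{equation}
for all vectors $\dot p=(\dot a,\dot\ell)$. Note that $\sup_z\int|K_{\bar p}(\sigma,z)|\,d\sigma\lesssim1$.

\begin{lemma}\label{lem:D}
For every path,
\begin{gather}
\|D\|_{S^1}\lesssim\delta+\|\dot p\|_{L^2},\label{D1}\\
\Big\|D-\int_0^\infty K_{p_*}(\sigma,z)\dot p(t-\sigma)\,d\sigma\Big\|_{L^\infty_zL^2_t}\lesssim\delta\|\dot p\|_{L^2},\label{D2}\\
\Big\|D(t,z)-\int_0^\infty K_{p(t)}(\sigma,z)\dot p(t-\sigma)\,d\sigma\Big\|_{L^1_t}\lesssim\la z\ra\|\dot p\|_{L^2}^2 .\label{D3}
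\end{gather}
\end{lemma}

\begin{proof}
Let $\mu$ be the uncentered maximal function of $|\dot p|$, so that $\|\mu\|_{L^2}\lesssim\|\dot p\|_{L^2}$. We have
\[
|v-\ell(t)|+|p(t-\tau)-p(t)|\lesssim\min(\delta,|d|\mu(t)).
\]
Hence \eqref{Dformula} gives, for $q\ge2$,
\[
|D(t,z)|\lesssim\min\big(\delta\la z\ra^{-1},\mu(t)\big)\le\big(\delta\la z\ra^{-1}\big)^{1-2/q}\mu(t)^{2/q}.
\]
The right side is in $L^q_tL^r_z$ if $r(1-2/q)>3$. This holds for $(q,r)=(5,10)$, $(6,6)$ and $(8,8)$, which proves \eqref{D1}.

Let $\bar p$ be either $p_*$ or $p(t)$, and let $\varpi$ be the supremum of $|p-\bar p|$ over $[t-2|d|,t]$. By Taylor's formula, the bracket in \eqref{Dformula} equals
\[
\partial_p\Phi(\bar\ell,\bar p)\cdot(p(t-\tau)-p(t))+\partial_v\Phi(\bar\ell,\bar p)\cdot(v-\ell(t))+O\big(\la z'\ra^{-5}\varpi|d|\mu(t)\big).
\]
We now replace $\tau$ by $\bar\tau$. Since $|\tau-\bar\tau|\lesssim|d|\varpi$, this changes $p(t-\tau)$ by $O(|d|\varpi\mu(t-\tau))$. It changes $v$ by $O(|d|\varpi\mu(t))$, because the derivative of $\tau^{-1}\int_{t-\tau}^t\ell$ in $\tau$ is $O(\mu(t))$. After the replacement, the two differences are
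\[
-\int_0^{\bar\tau}\dot p(t-\sigma)\,d\sigma\qquad\text{and}\qquad-\int_0^{\bar\tau}\Big(1-\frac\sigma{\bar\tau}\Big)\dot\ell(t-\sigma)\,d\sigma .
\]
Therefore
\[
\Big|D(t,z)-\int_0^\infty K_{\bar p}(\sigma,z)\dot p(t-\sigma)\,d\sigma\Big|\lesssim\int\la z'\ra^{-5}\varpi\,\big(\mu(t)+\mu(t-\tau)\big)\,dz' .
\]
By \eqref{tau}, $\|\mu(t-\tau)\|_{L^2_t}\lesssim\|\dot p\|_{L^2}$ for each $d$. If $\bar p=p_*$, then $\varpi\le\delta$ and we get \eqref{D2}. If $\bar p=p(t)$, then $\varpi\le2|d|\mu(t)$ and we get \eqref{D3}.
\end{proof}

We will test the equation against the column vector $\rho_p=(\partial_aQ_p^5,\nabla Q_p^5)^{T}$. Both $\rho_p$ and $\partial_p\rho_p$ are $O(\la z\ra^{-5})$. Differentiating \eqref{static} in $a$ and $z$ gives
\begin{equation}\label{zeromode}
5Q_p^4\,(\Theta_\ell*\rho_p)=\rho_p .
\end{equation}
Define the $4\times4$ matrices
\[
J_p(\sigma)=\int\rho_p(z)K_p(\sigma,z)\,dz,\qquad M(p)=\int_0^\infty J_p(\sigma)\,d\sigma .
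\]
Let $\widehat K_0(\zeta),\dots,\widehat K_3(\zeta)$ be the components of $\int_0^\infty e^{-\zeta\sigma}K_{p_*}(\sigma,\cdot)\,d\sigma$.

\begin{lemma}\label{lem:M}
We have $|J_p(\sigma)|+|\partial_pJ_p(\sigma)|\lesssim\la\sigma\ra^{-3}$, and $M(p_*)$ is invertible. For $\re\zeta\ge0$, $\zeta\ne0$ and $1\le j\le3$,
\begin{equation}\label{Khat}
\widehat K_0(\zeta)=-\zeta^{-1}(I-R(\zeta)U)\Lambda_0,\qquad \widehat K_j(\zeta)=\zeta^{-2}(I-R(\zeta)U)\Lambda_j .
\end{equation}
\end{lemma}

\begin{proof}
Insert \eqref{K} in the definition of $J_p$, and integrate first in $z'$ with $d=r\theta$ fixed. This gives
\[
J_p(\sigma)=\int_{\mathbb S^2}\int_{\sigma/\vartheta(\theta,\ell)}^\infty\big(rA_1(p,r,\theta)+\sigma A_2(p,r,\theta)\big)\,dr\,d\theta .
\]
Here $|A_i|+|\partial_pA_i|\lesssim\la r\ra^{-5}$, because $\la\cdot\ra^{-5}*\la\cdot\ra^{-5}\lesssim\la\cdot\ra^{-5}$. The first claim follows.

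At $(v,p)=(0,p_*)$ we have $4\pi\partial_a\Phi=U\Lambda_0$ and $4\pi\partial_\ell\Phi=-4\pi\partial_v\Phi=\hat d\,\phi^5$. So the components of $K_{p_*}$ are
\[
-\int_{|d|>\sigma}\frac{(U\Lambda_0)(z')}{4\pi|d|}\,dz'\qquad\text{and}\qquad-\int_{|d|>\sigma}\frac{\sigma\hat d_j\,\phi^5(z')}{4\pi|d|^2}\,dz' .
\]
Their Laplace transforms are $-\zeta^{-1}(R(0)-R(\zeta))U\Lambda_0$ and $\zeta^{-2}\partial_j(R(0)-R(\zeta))\phi^5$. Since $\partial_j\phi^5=U\Lambda_j$ and $R(0)U\Lambda_i=\Lambda_i$, this is \eqref{Khat}.

At $\zeta=0$ the same formulas give $\widehat K_0(0)=-\frac1{4\pi}\int U\Lambda_0$ and $\widehat K_j(0)=-\frac1{8\pi}\int\hat d_j\phi^5(z')\,dz'$. The matrix $M(p_*)$ has entries $\la U\Lambda_i,\widehat K_j(0)\ra$, and it is diagonal by parity. Its diagonal entries are
\[
-\frac1{4\pi}\Big(\int U\Lambda_0\Big)^2\qquad\text{and}\qquad\frac1{8\pi}\iint\frac{1-\hat d_j^2}{|d|}\,\phi^5(z)\phi^5(z')\,dz\,dz' .
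\]
The second is positive. The first is nonzero because $\int U\Lambda_0=\partial_a\int\phi_a^5\,\big|_{a=1}=-\frac14\int\phi^5$.
\end{proof}

\subsection{The linearized operator with modulation}
Choose $\Xi_0,\dots,\Xi_3\in C_c^\infty(\bR^3)$ with
\[
\la\Xi_i,\Lambda_j\ra=\delta_{ij},\qquad\la\Xi_i,Y\ra=0 .
\]
We take $\Xi_0$ radial, and $\Xi_j$ equal to $z_j$ times a radial function. For $v\in E$, put $b_i(t)=\la v(t),\Xi_i\ra$ and define $\Gamma v\in L^2(\bR;\bR^4)$ by
\[
(\Gamma v)_0=b_0,\qquad(\Gamma v)_j(t)=-3b_j(t)+8\int_{-\infty}^te^{-3(t-t')}b_j(t')\,dt',\quad 1\le j\le3 .
\]
We will impose $\dot p=\Gamma u^\sharp$, where $u$ is the radiation. The coefficients are chosen so that the matrix $A(\zeta)$ below is invertible in the right half-plane. Define
\[
\cL v=v-\cG(Uv)-K_{p_*}*_t\Gamma v,\qquad \cL'=e^{-\kappa t/2}(I-\cG U)e^{\kappa t/2}.
\]
These are bounded convolution operators on $E$. They are causal, so they also act on $E_T$.

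\begin{proposition}\label{prop:lin}
For every $T\in\bR$ and $v\in E_T$ there are $c,c'\in\bR$ such that
\[
\|v-ce^{\kappa(t-T)}Y\|_{E_T}\lesssim\|\cL v\|_{E_T},\qquad \|v-c'e^{\kappa(t-T)/2}Y\|_{E_T}\lesssim\|\cL'v\|_{E_T}.
\]
The implicit constants do not depend on $T$.
\end{proposition}

\begin{proof}
The Laplace symbol $\widehat\cL(\zeta)$ is a compact perturbation of the identity on $L^{2,-2}$. It is continuous for $\re\zeta\ge0$ and analytic for $\re\zeta>0$. By \eqref{Khat}, for $\zeta\ne0$ we have $\widehat\cL(\zeta)=(I-R(\zeta)U)A(\zeta)$, where
\[
A(\zeta)=I+\frac1\zeta\la\cdot,\Xi_0\ra\Lambda_0+\frac{3\zeta+1}{\zeta^2(\zeta+3)}\sum_{j=1}^3\la\cdot,\Xi_j\ra\Lambda_j .
\]
The operator $A(\zeta)$ is the identity on functions orthogonal to all the $\Xi_i$, and in particular on $Y$. It multiplies $\Lambda_0$ by $(\zeta+1)/\zeta$, and $\Lambda_j$ by $(\zeta+1)^3/(\zeta^2(\zeta+3))$. Hence it is invertible, and it tends to $I$ at infinity.

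The factor $I-R(\zeta)U$ also tends to $I$ at infinity, and it is invertible on $i\bR\setminus\{0\}$. For $\re\zeta>0$ its inverse is $I+(H+\zeta^2)^{-1}U$. The only singularity of this inverse is a simple pole at $\zeta=\kappa$, whose residue has range $\mathbb CY$.

It remains to consider $\zeta=0$. Suppose that $\widehat\cL(0)g=0$. Pairing with the functions $U\Lambda_i$ removes $(I-R(0)U)g$ and leaves $M(p_*)\widehat\Gamma(0)g=0$. By Lemma \ref{lem:M}, it follows that $\la g,\Xi_i\ra=0$ for all $i$. Then $g=R(0)Ug$ with $Ug\in L^{6/5}$, so $g\in\dot H^1$ and $Hg=0$. Thus $g$ is a combination of the $\Lambda_i$, and hence $g=0$. By the Fredholm alternative, $\widehat\cL(0)$ is invertible.

We have shown that $\widehat\cL(\zeta)^{-1}$ is bounded on the closed right half-plane, away from a neighborhood of the pole $\kappa$. By Plancherel's theorem, $\cL$ is invertible on $E$.

By translation we may take $T=0$. Extend $v$ by zero, and split $\cL v=g_-+g_+$ into the parts supported in $t<0$ and in $t>0$. Then $\|\cL^{-1}g_-\|_E\lesssim\|\cL v\|_{E_0}$. The Laplace transform of $g_+$ lies in the Hardy space of the right half-plane. For a suitable $c$, so does $\widehat\cL^{-1}\widehat g_+-cY/(\kappa-\zeta)$. Now $1/(\kappa-\zeta)$ is the transform of $\one_{t<0}e^{\kappa t}$. By the Paley--Wiener theorem, $\cL^{-1}g_+=ce^{\kappa t}Y$ for $t<0$. This proves the first estimate.

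The symbol of $\cL'$ is $I-R(\zeta+\kappa/2)U$. The same argument applies, with the pole at $\kappa/2$.
\end{proof}

\section{Improved probabilistic Strichartz estimates}\label{sec:prob}

The nonlinear argument uses the data only through the norm
\[
\|f\|_{Z^s}=\|W_0(t)f\|_{S^s(\bR_+)}+\|f\|_{\dH^0+\cB}.
\]
By \eqref{strD}, we have $\|f\|_{Z^s}\lesssim\|f\|_{\cD}$. We begin with estimates for a single piece of the data. Part (ii) below is a case of the refined Strichartz estimate of Klainerman and Tataru \cite{KlT}.

\begin{lemma}\label{lem:piece}
\textup{(i)} Let $k\ge1$, and let $\widehat g$ be supported in $||\xi|-k|\lesssim1$. If $q,r<\infty$ and $\frac1q+\frac2r\le\frac12$, then
\[
\|e^{\pm it|\nabla|}g\|_{L^q_tL^r_x}\lesssim k^{1-3/r}\|g\|_{L^2}.
\]
\textup{(ii)} If $\widehat g$ is supported in $|\xi-\xi_0|\lesssim1$, then $\|e^{\pm it|\nabla|}g\|_{L^6_{t,x}}\lesssim\la\xi_0\ra^{1/6}\|g\|_{L^2}$.
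\end{lemma}

\begin{proof}
(i) Let $\eta$ be a suitable bump function and $T_t=e^{it|\nabla|}\eta^2(|\nabla|-k)$. By \eqref{ST}, $\|T_t\|_{L^{4/3}\to L^4}\lesssim k^{1/2}$. Up to a constant, the kernel of $T_t$ is
\[
\int_0^\infty\!\!\int_{\mathbb S^2}e^{i\lambda(t+x\cdot\theta)}\eta^2(\lambda-k)\lambda^2\,d\theta\,d\lambda=O\big(k^2\la t\ra^{-1}\big).
\]
Indeed, for $|x|\ge|t|/2$ we evaluate the integral in $\theta$, and for $|x|<|t|/2$ we integrate by parts in $\lambda$. Interpolation gives $\|T_t\|_{L^{r'}\to L^r}\lesssim k^{2-6/r}\la t\ra^{-(1-4/r)}$. Since $2/q\le1-4/r$, the claim follows from the $TT^*$ argument and the Hardy--Littlewood--Sobolev inequality.

(ii) For bounded $\xi_0$ this follows from (i). For large $\xi_0$, stationary phase in the two directions orthogonal to $\xi_0$ bounds the localized kernel by $\la t/|\xi_0|\ra^{-1}$. The $L^{6/5}\to L^6$ norm is therefore $\lesssim\la t/|\xi_0|\ra^{-2/3}$. This function has $L^3_t$ norm $\lesssim|\xi_0|^{1/3}$, and we conclude by $TT^*$ and Young's inequality.
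\end{proof}

\begin{lemma}\label{lem:sup}
Let $F_n$ be free waves with spatial Fourier support in $||\xi|-k_n|\lesssim1$, where $k_n\ge1$. For every $\alpha>0$ and all large $m$,
\[
\Big\|\sum_ng_nF_n\Big\|_{L^m_\omega L^6_xL^\infty_t}\lesssim_\alpha\sqrt m\,\Big(\sum_nk_n^{2\alpha}\|F_n\|^2_{L^6_{t,x}}\Big)^{1/2}.
\]
\end{lemma}

\begin{proof}
Fix $6\le q<\infty$ with $1/q<\alpha$, and let $m\ge q$. For each $x$, the time frequencies of $F_n(\cdot,x)$ lie in two intervals of bounded length around $\pm k_n$. Bernstein's inequality in $t$ therefore gives $\|F_n\|_{L^6_xL^q_t}\lesssim\|F_n\|_{L^6_{t,x}}$. For dyadic $N$, we use Bernstein's inequality again, followed by Minkowski's inequality and the Gaussian moment bound:
\[
\Big\|\sum_{k_n\sim N}g_nF_n\Big\|_{L^m_\omega L^6_xL^\infty_t}\lesssim N^{1/q}\Big\|\sum_{k_n\sim N}g_nF_n\Big\|_{L^m_\omega L^6_xL^q_t}\lesssim\sqrt m\,N^{1/q}\Big(\sum_{k_n\sim N}\|F_n\|_{L^6_{t,x}}^2\Big)^{1/2}.
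\]
Summing over $N$ gives the result.
\end{proof}

\begin{proposition}\label{prop:prob}
\textup{(i)} Let $1/2<s<1$, and let $f^\omega$, $f^\flat$ be as in Lemma \ref{lem:decomp}. Then
\[
\bP\big(\|f^\omega-f^\flat\|_{Z^s}>\eps\big)\le Ce^{-c\eps^2/\|f\|^2_{\cH^s}}.
\]
\textup{(ii)} Let $1/6<s<1$, and let $f^\omega$ be given by \eqref{wiener}. Then
\[
\bP\big(\|f^\omega\|_{Z^{1/2}}>\eps\big)\le Ce^{-c\eps^2/\|f\|^2_{\cY_s}}.
\]
\end{proposition}

\begin{proof}
It suffices to bound the $L^m_\omega$ norms by $\sqrt m$ times the relevant norm of $f$.

(i) By Lemma \ref{lem:decomp}, this bound holds for $\sum g_ne_n''$ in $\dH^0\cap\dH^1\subset\cD$, and for $\sum g_ne_n'$ in $\dH^0$. Let $F_n=W_0(t)e_n'$. For $(q,r)$ as in Lemma \ref{lem:piece}(i) with $1-3/r\le s$, we have
\[
\Big\|\sum_ng_nF_n\Big\|_{L^m_\omega L^q_tL^r_x}\lesssim\sqrt m\,\Big(\sum_nk_n^{2-6/r}\|e_n'\|_{\dH^0}^2\Big)^{1/2}\lesssim\sqrt m\,\|f\|_{\cH^s}.
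\]
This covers $L^6_{t,x}$ and $L^{r(s)}_{t,x}$, and also $L^5_tL^{10}_x$ if $s\ge7/10$. Lemma \ref{lem:sup} with $\alpha=s-1/2$ gives the bound in $L^6_xL^\infty_t$.

(ii) The part $f_{lo}$ contributes a bounded number of Gaussian multiples of elements of $\cD$. For $f_{hi}$, group the terms $k$ and $-k$ and take real and imaginary parts. We then argue as in (i), using Lemma \ref{lem:piece}(ii) and $\alpha=s-1/6$.
\end{proof}

\section{Shooting argument}\label{sec:shoot}

In this section we prove the following deterministic result.

\begin{proposition}\label{prop:det}
Let $1/2\le s\le1$, and let $\|f\|_{Z^s}\le\eps$ with $\eps$ sufficiently small. There is a unique $h\in[-C\eps,C\eps]$ for which the solution with data
\begin{equation}\label{data2}
(\phi,0)+f+h(Y,\kappa Y)
\end{equation}
is global and satisfies \textup{(i)} of Theorem \ref{thm:main}. This solution satisfies \textup{(ii)} with $f$ in place of $f^\omega$. The number $h$ depends continuously on $f\in Z^s$, and
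\begin{equation}\label{hbound}
|2\kappa h+\la\kappa f_0+f_1,Y\ra|\lesssim\eps^2 .
\end{equation}
\end{proposition}

\subsection{Set-up}
Let $F=W_0(t)f$. Given $h$, let $\psi$ be the maximal solution with data \eqref{data2}, provided by Lemma \ref{lem:local}. We extend it to negative times by
\begin{equation}\label{ext}
\psi(t)=\phi+he^{\kappa t}Y,\qquad t<0 .
\end{equation}
We define $p=(a,\ell)$, $y$ and an auxiliary vector $c$ by the system
\begin{equation}\label{ode}
\dot a=b_0,\qquad\dot y_j=\ell_j,\qquad\dot\ell_j=-3b_j+8c_j,\qquad\dot c_j=b_j-3c_j,
\end{equation}
where $b_i=\la\psi(t),\Xi_i(\cdot-y)\ra-\la Q_p,\Xi_i\ra$, and $(p,y,c)=(p_*,0,0)$ for $t\le0$.

The right side of \eqref{ode} is Lipschitz in the unknowns, with the locally integrable constant $C(1+\|\psi(t)\|_{L^6})$. So the system has a unique solution as long as $\psi$ exists and $|p-p_*|<1/10$. Let $[0,T^*(h))$ be this interval. On its compact subintervals, $\psi$, $p$ and $y$ depend continuously on $h$. If $f$ is radial, uniqueness and the parity of the $\Xi_j$ give $\ell=y=0$.

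Put $Q(t,x)=Q_{p(t)}(x-y(t))$ and $u=\psi-Q$. Then \eqref{ode} says that $\dot p=\Gamma u^\sharp$. We have $\cG(\phi^5+he^{\kappa t}UY)=\phi+he^{\kappa t}Y$. Hence the part of this source in $t<0$ produces, for $t>0$, the free wave with data $(\phi+hY,h\kappa Y)$. Duhamel's formula therefore becomes
\begin{equation}\label{ueq}
u^\sharp=\one_{t>0}F^\sharp+D+\cG_y\big(5Q_p^4u^\sharp\big)+\cG_y\cN,\qquad-\infty<t<T^*(h),
\end{equation}
where $\cN=\one_{t>0}\big((Q_p+u^\sharp)^5-Q_p^5-5Q_p^4u^\sharp\big)$. For every $0<\nu\le1$,
\begin{equation}\label{Nbound}
|\cN|\lesssim\la z\ra^{-3}|u^\sharp|^2+\one_{t>0}|u^\sharp|^5,\qquad |\cN|\lesssim\nu U|u^\sharp|+\nu^{-3}\one_{t>0}|u^\sharp|^5 .
\end{equation}

For $0\le T<T^*(h)$ set
\[
X(T)=\|u^\sharp\|_{E_T}+\|u\|_{S^s([0,T])}+\sup_{t\le T}|p(t)-p_*| .
\]
This function is continuous by \eqref{abscont}, and $X(0)\lesssim|h|$. When working on $(-\infty,T]$, we extend $p$ as a constant and $u$ by zero after time $T$. By causality this does not affect \eqref{ueq} for $t\le T$. Then $p$ is a path, and
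\begin{equation}\label{pdot}
\|\dot p\|_{L^2}\lesssim\|u^\sharp\|_{E_T}.
\end{equation}

\subsection{The modulation parameters}
Let $\cW$ be the space of distributions $g_1+\dot g_2$ on $(-\infty,T)$, normed by the infimum of $\|g_1\|_{L^1}+\|g_2\|_{L^2}$.

\begin{lemma}\label{lem:param}
If $X=X(T)$ is sufficiently small, then
\[
\sup_{t\le T}|p(t)-p_*|+\|\dot p\|_{\cW}\lesssim\eps+\|u^\sharp\|_{E_T}+X^2 .
\]
This also holds for $T=\infty$ when $T^*(h)=\infty$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:M}, the matrix $M(p)$ has a $C^1$ inverse near $p_*$. Put $\tilde\rho_p=M(p)^{-1}\rho_p$ and $\tilde J_p=M(p)^{-1}J_p$, so that $\int_0^\infty\tilde J_p\,d\sigma=I$. Let $G=5Q_p^4u^\sharp$. Pairing \eqref{ueq} with $\tilde\rho=\tilde\rho_{p(t)}$ gives
\begin{equation}\label{paired}
\la\tilde\rho,D\ra=\la\tilde\rho,u^\sharp-\cG_yG\ra-\la\tilde\rho,\cG_y\cN\ra-\one_{t>0}\la\tilde\rho,F^\sharp\ra .
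\end{equation}
We treat the four terms in order.

\smallskip
\noindent\textbf{Term I.} By \eqref{D3}, $\la\tilde\rho,D\ra$ differs from $\int\tilde J_{p(t)}(\sigma)\dot p(t-\sigma)\,d\sigma$ by $O(\|\dot p\|_{L^2}^2)$ in $L^1$. Moreover,
\begin{align*}
\int_0^\infty\tilde J_{p(t)}(\sigma)\dot p(t-\sigma)\,d\sigma-\dot p(t)
&=\int_0^\infty\big[\tilde J_{p(t)}(\sigma)-\tilde J_{p(t-\sigma)}(\sigma)\big]\dot p(t-\sigma)\,d\sigma\\
&\quad-\frac d{dt}\int_0^\infty\!\!\int_{t-\sigma}^t\tilde J_{p(t')}(\sigma)\dot p(t')\,dt'\,d\sigma .
\end{align*}
We use Lemma \ref{lem:M}, the bound $\|p-p(\cdot-\sigma)\|_{L^2}\le\sigma\|\dot p\|_{L^2}$, and $\int\sigma\la\sigma\ra^{-3}d\sigma<\infty$. The first term on the right is then $O(\|\dot p\|_{L^2}^2)$ in $L^1$, and the double integral is $O(\|\dot p\|_{L^2})$ in $L^2$. By \eqref{pdot},
\[
\|\la\tilde\rho,D\ra-\dot p\|_{\cW}\lesssim\|u^\sharp\|_{E_T}.
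\]

\smallskip
\noindent\textbf{Term II.} By the Cauchy--Schwarz inequality, $\|G\|_{L^1_zL^2_t}\lesssim\|u^\sharp\|_{E_T}$. Fix $z\neq z'$. By \eqref{tau}, the map $t\mapsto t'=t-\tau(t,d)$ is a diffeomorphism of $\bR$. Regarding $t$, $\tau$ and $\nn$ as functions of $t'$, we define
\[
g(t')=\frac{\tilde\rho_{p(t)}(z)\,G(t',z')}{4\pi\tau\,(1-\nn\cdot\ell(t))},\qquad g^0(t')=\tilde\rho_{p(t')}(z)\,\Theta_{\ell(t')}(d)\,G(t',z') .
\]
By \eqref{LW} and \eqref{tau}, the integrand of $\la\tilde\rho,\cG_yG\ra$ with respect to $dz\,dz'$ is
\[
g(t-\tau)\,\partial_t(t-\tau)=g(t)-\frac d{dt}\int_{t-\tau}^tg(t')\,dt' .
\]
By \eqref{zeromode} and the evenness of $\Theta_\ell$, we have $\iint g^0(t)\,dz\,dz'=\la\tilde\rho,u^\sharp\ra$. Consequently
\begin{equation}\label{termII}
\la\tilde\rho,u^\sharp-\cG_yG\ra=\iint(g^0-g)(t)\,dz\,dz'+\frac d{dt}\iint\!\int_{t-\tau}^tg(t')\,dt'\,dz\,dz' .
\end{equation}
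Since $|g(t')|\lesssim\la z\ra^{-5}|d|^{-1}|G(t',z')|$ and $\tau\le2|d|$, the triple integral has $L^2_t$ norm $\lesssim\|G\|_{L^1_zL^2_t}$.

The coefficient of $G/|d|$ in $g(t')$ is a $C^1$ function of $p(t)$ and of the mean $v$ of $\ell$ over $[t',t]$, with derivatives $O(\la z\ra^{-5})$. We obtain $g^0(t')$ by replacing these arguments with $p(t')$ and $\ell(t')$. This changes them by $O(|d|\mu(t'))$, where $\mu$ is again the maximal function of $|\dot p|$. Thus
\[
|g-g^0|(t')\lesssim\la z\ra^{-5}\mu(t')|G(t',z')| .
\]
So the first term in \eqref{termII} has $L^1$ norm $\lesssim\|\dot p\|_{L^2}\|G\|_{L^1_zL^2_t}$. Altogether, Term II is $O(\|u^\sharp\|_{E_T})$ in $\cW$.

\smallskip
\noindent\textbf{Term III.} By \eqref{mink} with $q=1$, \eqref{Nbound} and Lemma \ref{lem:nonlin},
\[
\|\la\tilde\rho,\cG_y\cN\ra\|_{L^1}\lesssim\iint\la z\ra^{-1}|\cN|\,dz\,dt\lesssim X^2 .
\]

\smallskip
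\noindent\textbf{Term IV.} The part of $f$ in $\cB$ contributes $O(\eps)$ in $L^1$, by \eqref{free}. The part in $\dH^0$ generates a wave $\re e^{it|\nabla|}g$ with $\|g\|_{L^2}\lesssim\eps$. Let $B_\ell=(i|\nabla|+\ell\cdot\nabla)^{-1}$. Expanding its symbol in a geometric series gives
\begin{equation}\label{Bseries}
B_\ell=\sum_\alpha\ell^\alpha B^{(\alpha)},\qquad\sum_{|\alpha|=n}\|B^{(\alpha)}\|_{\dot H^{\gamma-1}\to\dot H^\gamma}\le3^n .
\end{equation}
Set $w=(B_{\ell(t)}e^{it|\nabla|}g)^\sharp$ and $w_1=((\partial_\ell B)_{\ell(t)}e^{it|\nabla|}g)^\sharp$. Since $|\ell|\le1/10$, we may apply the first estimate in \eqref{free} to each term of the series. It shows that $w$ and $w_1$ are $O(\eps)$ in $L^\infty_zL^2_t$. We have $\partial_tw=(e^{it|\nabla|}g)^\sharp+\dot\ell\cdot w_1$, and hence
\[
\la\tilde\rho,(e^{it|\nabla|}g)^\sharp\ra=\frac d{dt}\la\tilde\rho,w\ra-\la\dot p\cdot\partial_p\tilde\rho,w\ra-\la\tilde\rho,\dot\ell\cdot w_1\ra .
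\]
Here $\la\tilde\rho,w\ra$ is $O(\eps)$ in $L^2$, and the last two terms are $O(\eps\|\dot p\|_{L^2})$ in $L^1$. Moving $\one_{t>0}$ inside the derivative creates a Dirac mass at $t=0$, of size $\lesssim\|w(0)\|_{L^6}\lesssim\eps$. The Dirac mass equals $(1+\frac d{dt})(\one_{t>0}e^{-t})$, so it belongs to $\cW$. Thus Term IV is $O(\eps)$ in $\cW$.

\smallskip
Inserting these bounds in \eqref{paired} gives the estimate for $\|\dot p\|_{\cW}$. If $\dot p=g_1+\dot g_2$, then
\begin{equation}\label{pdecomp}
p(t)-p_*=\int_{-\infty}^tg_1+g_2(t).
\end{equation}
The constant of integration vanishes because $p=p_*$ for $t\le0$ and $g_2\in L^2$. So the mean of $p-p_*$ over $[t-1,t]$ is at most $\|\dot p\|_{\cW}$. This mean differs from $p(t)-p_*$ by at most $\|\dot p\|_{L^2}$, which completes the proof.
\end{proof}

\subsection{A priori estimate and uniqueness}
Fix $\eta\in C_c^\infty((-1,0))$ with $\int\eta(t)e^{\kappa t}dt=1$. We measure the unstable mode by
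\[
\beta(T)=\int\eta(t-T)\la u^\sharp(t),Y\ra\,dt .
\]
This is a $C^1$ function, and $\beta(0)=h$.

\begin{lemma}\label{lem:apriori}
There are $\delta_1,C_1>0$ such that $X(T)\le\delta_1$ implies
\[
X(T)\le C_1\big(\eps+|\beta(T)|\big),\qquad|\beta'(T)-\kappa\beta(T)|\le C_1\eps+\frac\kappa2|\beta(T)| .
\]
\end{lemma}

\begin{proof}
Write $X=X(T)$, and let $o(1)$ denote quantities which tend to zero with $\delta_1$, uniformly in $T$. By \eqref{ueq} and $\dot p=\Gamma u^\sharp$,
\[
\cL u^\sharp=\one_{t>0}F^\sharp+(D-K_{p_*}*_t\dot p)+(\cG_y-\cG)Uu^\sharp+\cG_y\big((5Q_p^4-U)u^\sharp\big)+\cG_y\cN .
\]
In $E_T$, the first term is $O(\eps)$ by \eqref{free}. The second is $O(X^2)$ by \eqref{D2} and \eqref{pdot}. The third is $o(1)X$ by Lemma \ref{lem:pert}. The fourth is $O(X^2)$, since $|5Q_p^4-U|\lesssim XU$. The fifth is $O(X^2)$ by Lemma \ref{lem:nonlin} and \eqref{Nbound} with $\nu=X$.

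Proposition \ref{prop:lin} now gives a number $c$ such that
\[
\|u^\sharp-ce^{\kappa(t-T)}Y\|_{E_T}\lesssim\eps+o(1)X .
\]
Testing against $\eta(t-T)Y$ and $\eta'(t-T)Y$, we see that $\beta(T)-c$ and $\beta'(T)-\kappa c$ obey the same bound. Therefore
\begin{equation}\label{Ebound}
\|u^\sharp\|_{E_T}\lesssim|\beta(T)|+\eps+o(1)X,\qquad|\beta'(T)-\kappa\beta(T)|\lesssim\eps+o(1)X .
\end{equation}

Next, we apply \eqref{D1}, \eqref{dual} and Lemma \ref{lem:quintic} to \eqref{ueq}, using \eqref{Nbound} with $\nu=1$. This gives
\[
\|u\|_{S^s([0,T])}\lesssim\eps+\sup_{t\le T}|p-p_*|+\|u^\sharp\|_{E_T}+X^5 .
\]
Together with Lemma \ref{lem:param} and \eqref{Ebound}, we obtain $X\lesssim\eps+|\beta(T)|+o(1)X$. For small $\delta_1$ this proves the first claim. The second then follows from \eqref{Ebound}.
\end{proof}

Uniqueness of $h$ holds among all solutions which stay near a slowly moving soliton.

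\begin{lemma}\label{lem:unique}
There is an absolute constant $\nu>0$ with the following property. Let $\psi_1,\psi_2$ be global solutions with data \eqref{data2}, for the same $f$ and for $h=h_1,h_2$. Suppose that there are curves $y_i$ with
\begin{equation}\label{trapped}
\|\dot y_i\|_{L^\infty}+\sup_{T\ge0}\|\psi_i-\phi(x-y_i(t))\|_{S([T,T+1])}\le\nu^2,\qquad i=1,2 .
\end{equation}
Then $h_1=h_2$.
\end{lemma}

\begin{proof}
Extend the $\psi_i$ by \eqref{ext} and put $w=\psi_1-\psi_2$. Let $\sharp$ refer to $y_1$, and write $\phi_*=\phi(x-y_1(t))$. Take any $T\ge1$ such that $|y_1-y_2|\le\nu$ on $[0,T]$. The time $T=1$ has this property. Let $I_n=[T-n-1,T-n]$ for $n\ge0$.

The function $v=\one_{t>0}(|\psi_1-\phi_*|+|\psi_2-\phi_*|)$ satisfies $\|v\|_{S(I_n)}\lesssim\nu$. Subtracting the two Duhamel formulas, we find
\[
w=\cG(5\phi_*^4w)+\cG(Vw),\qquad|V|\lesssim\phi_*^3v+v^4\lesssim\nu\phi_*^4+\nu^{-3}v^4 .
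\]
By causality, \eqref{dual} and Lemma \ref{lem:quintic},
\begin{align*}
\|\cG(5\phi_*^4w)\|_{S(I_n)}&\lesssim\sum_{m\ge n}\|w^\sharp\|_{E(I_m)},\\
\|\cG(Vw)\|_{S(I_n)}&\lesssim\nu\sum_{m\ge n}\big(\|w^\sharp\|_{E(I_m)}+\|w\|_{S(I_m)}\big).
\end{align*}
Put
\[
\tilde w=e^{\kappa(T-t)/2}w^\sharp,\qquad A=\|\tilde w\|_{E_T},\qquad A'=\big\|e^{\kappa n/2}\|w\|_{S(I_n)}\big\|_{\ell^2_n}.
\]
Both $A$ and $A'$ are finite, by \eqref{ext}. Young's inequality for sequences gives $A'\lesssim A+\nu A'$, and so $A'\lesssim A$. Since $L^6_{t,x}(I_n)\subset E(I_n)$, it also gives
\[
\|e^{\kappa(T-t)/2}(\cG(Vw))^\sharp\|_{E_T}\lesssim\nu A .
\]
With Lemma \ref{lem:pert}, we conclude that $\|\cL'\tilde w\|_{E_T}=o(1)A$ as $\nu\to0$. By Proposition \ref{prop:lin}, $\tilde w$ is within $o(1)A$ of a multiple of $e^{\kappa(t-T)/2}Y$. Hence
\[
A\lesssim\Big|\int_{I_0}\la w^\sharp(t),Y\ra\,dt\Big| .
\]

On the other hand, \eqref{trapped} and Taylor's formula show that
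\[
w^\sharp=(y_2(T)-y_1(T))\cdot\nabla\phi+O(\nu^2)\quad\text{in }L^6(I_0\times\bR^3).
\]
Since $\la\nabla\phi,Y\ra=0$, we get $A\lesssim\nu^2$. The same expansion then gives $|y_1(T)-y_2(T)|\lesssim A+\nu^2\lesssim\nu^2$. For small $\nu$, a continuity argument shows that every $T\ge1$ is allowed. Finally, \eqref{ext} gives $|h_1-h_2|e^{\kappa T/2}\lesssim A\lesssim1$, and we let $T\to\infty$.
\end{proof}

\subsection{Proof of the main theorems}

\begin{proof}[Proof of Proposition \ref{prop:det}]
\emph{Existence.} Let $C_2=4C_1/\kappa$ and $|h|\le C_2\eps$. Suppose that $|\beta|\le C_2\eps$ on $[0,T]$. For small $\eps$, Lemma \ref{lem:apriori} and the continuity of $X$ give $X(T)\le C_1(1+C_2)\eps$. If in addition $|\beta(T)|=C_2\eps$, the same lemma shows that $\beta'(T)$ has the sign of $\beta(T)$.

Let $A_\pm$ be the set of $h\in[-C_2\eps,C_2\eps]$ for which $|\beta|$ reaches $C_2\eps$ before time $T^*(h)$, with $\beta=\pm C_2\eps$ at the first such time. The sets $A_\pm$ are disjoint, and $\pm C_2\eps\in A_\pm$. They are relatively open, because the crossing is transversal and $\beta$ depends continuously on $h$. By connectedness, some $h$ belongs to neither set.

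For this $h$ we have $X(T)\lesssim\eps$ for all $T<T^*(h)$. In particular $p$ stays close to $p_*$, and Lemma \ref{lem:local} gives $T^*(h)=\infty$. By \eqref{pdot} and Lemma \ref{lem:param},
\begin{equation}\label{global}
\|u^\sharp\|_E+\|u\|_{S^s(\bR_+)}+\|p-p_*\|_{L^\infty}+\|\dot p\|_{L^2}+\|\dot p\|_{\cW}\lesssim\eps .
\end{equation}

\smallskip
\emph{Property \textup{(i)}.} Use \eqref{pdecomp} with $\|g_1\|_{L^1}+\|g_2\|_{L^2}\lesssim\eps$, and set
\[
p_1(t)=\int_{t-1}^t\int_{-\infty}^{t'}g_1(t'')\,dt''\,dt',\qquad\tilde p(t)=p_*+p_1(t)-e^{-t}p_1(0).
\]
Then $\tilde p(0)=p_*$, and the derivative of $\tilde p$ is $O(\eps)$ in $L^1\cap L^\infty(\bR_+)$. Since $|p_1(t)-\int_{-\infty}^tg_1|\le\int_{t-1}^t|g_1|$, we also have $\|p-\tilde p\|_{H^1(\bR_+)}\lesssim\eps$. The bound $|Q_p-Q_{\tilde p}|\lesssim|p-\tilde p|\la z\ra^{-1}$ then shows that $Q_p-Q_{\tilde p}$ is $O(\eps)$ in $S^1(\bR_+)$. Thus (i) holds with the parameters $\tilde p$ and the curve $y$. In the radial case only the first component of $p$ needs to be modified. Note that $p$ and $\tilde p$ have the same limit at infinity.

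\smallskip
\emph{Property \textup{(ii)}.} The equation $(-\Delta+(\ell\cdot\nabla)^2)Q_p=Q_p^5$ can be written as $B_\ell Q_p^5=(\ell\cdot\nabla-i|\nabla|)Q_p$. Set
\[
\Psi=(\partial_t+i|\nabla|)(\psi-F)+B_{\ell(t)}Q^5=\big[\partial_t(\psi-F)+\ell\cdot\nabla Q\big]+i|\nabla|(\psi-F-Q).
\]
Then $\Psi(0)\in L^2$, and
\begin{equation}\label{Psi}
(\partial_t-i|\nabla|)\Psi=(\psi^5-Q^5)+\big(\dot p\cdot\partial_p(B_\ell Q_p^5)\big)(x-y(t)).
\end{equation}
We claim that $e^{-it|\nabla|}\Psi(t)$ converges in $\dot H^{s-1}+L^2$. To see this, apply $e^{-it|\nabla|}$ to the right side of \eqref{Psi}, integrate over $[T_1,T_2]$, and let $T_1\to\infty$.

By \eqref{Bseries} and \eqref{dual} with $\gamma=1$, the last term contributes $O(\|\dot p\|_{L^2([T_1,T_2])})$ in $L^2$. Next, split $\psi^5-Q^5$ into three parts, bounded pointwise by constant multiples of $Q^4|u|$, $|u_2|^5$ and $|u_1|^5$, with $u_1,u_2$ as in \eqref{split}. The first part contributes $O(\|u^\sharp\|_{E([T_1,T_2])})$ in $L^2$, by \eqref{dual}. The second part lies in $L^1_tL^2_x$. The third part is absent if $s\ge7/10$.

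If $s<7/10$, put $r=4(1+s)$. Then $6\le r\le r(s)$, because $s\ge1/2$. For each $x$,
\[
\||u_1|^5\|_{L^2_t}\le\|u_1\|_{L^r_t}^{r/2}\|u_1\|_{L^\infty_t}^{5-r/2}.
\]
Hence $|u_1|^5\in L^q_xL^2_t$, where $\frac1q=\frac12+\frac16(5-\frac r2)=1-\frac s3$. We apply the dual of \eqref{STrev} with exponent $3/s\ge4$. By dominated convergence, the third contribution tends to zero in $\dot H^{s-1}$.

This proves the claim, with convergence in $L^2$ if $s\ge7/10$. Since $p\mapsto(Q_p,-\ell\cdot\nabla Q_p)$ is continuous with values in $\dH^1$, property (ii) follows.

\smallskip
\emph{Uniqueness and continuity.} For small $\eps$, any solution satisfying (i) also satisfies \eqref{trapped}. Indeed, $\|Q_p-\phi\|_{L^6\cap L^{10}}\lesssim|p-p_*|$, and a one-sided mollification turns $y$ into a curve while moving it by $O(\eps)$. Uniqueness of $h$ therefore follows from Lemma \ref{lem:unique}.

Let $f_n\to f$ in the $\eps$-ball of $Z^s$. By \eqref{global}, along a subsequence the numbers $h_n$ converge to some $h'$, and the paths converge locally uniformly. By Lemma \ref{lem:local}, the solutions converge to the solution determined by $(f,h')$ on compact parts of its lifespan. This solution inherits the bounds, so it is global and satisfies \eqref{trapped}. Hence $h'=h$.

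\smallskip
\emph{The bound \eqref{hbound}.} Let $v=\psi-\phi$ and $\xi(t)=(\kappa+\frac d{dt})\la v(t),Y\ra$. Then
\[
\dot\xi=\kappa\xi+\la\psi^5-\phi^5-Uv,Y\ra,\qquad\xi(0)=2\kappa h+\la\kappa f_0+f_1,Y\ra .
\]
By \eqref{global}, $\|v\|_{L^6([n,n+1]\times\bR^3)}\lesssim\eps\la n\ra$. So the forcing term is $O(\eps^2\la n\ra^5)$ in $L^1([n,n+1])$, and $e^{-\kappa t}\xi(t)$ converges to $\xi(0)+O(\eps^2)$. This limit is zero, since otherwise $\la v,Y\ra$ would grow exponentially.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:wiener}]
For Theorem \ref{thm:main}, let $\Omega_\eps$ be the event that $\|f^\omega-f^\flat\|_{Z^s}\le\eps$. Proposition \ref{prop:prob}(i) gives the bound on its probability. On this event $\|f^\omega\|_{Z^s}\lesssim\eps$, by Lemma \ref{lem:decomp}, so Proposition \ref{prop:det} applies to $f^\omega$. The function $h$ is measurable because it is continuous on $Z^s$. Since $\la\kappa f_0^\omega+f_1^\omega,Y\ra=0$, the estimate \eqref{hbound} gives $|h|\lesssim\eps^2$. Uniqueness of $\psi$ in $S([0,T])$ follows from Lemma \ref{lem:local}.

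For Theorem \ref{thm:wiener}, combine Proposition \ref{prop:prob}(ii) with the case $s=1/2$ of Proposition \ref{prop:det}.
\end{proof}

\appendix
\section{Optimality of the regularity}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
It suffices to treat one fixed $T\le1/10$, and then to intersect over a sequence $T\to0$. Let $J=[T/4,T/2]$. We put $q=6$ in case (b) and $q=8$ in case (c).

\smallskip
\emph{The data.} Fix a nonzero even function $0\le\eta\in C_c^\infty((-1,1))$, and let $\widehat\eta(t)=\int\eta(\lambda)\cos(t\lambda)\,d\lambda$. Then $\widehat\eta\sim1$ on $J$. Define $e_n$ by $\widehat e_n(\xi)=|\xi|^{-2}\eta(|\xi|-n)$, so that $\|e_n\|_{L^2}\sim n^{-1}$. Let $N$ range over the sufficiently large powers of $2$, and set
\[
f_0=\sum_N\alpha_N\sum_{n\in\mathcal I_N}e_n,\qquad\mathcal I_N=20\bZ\cap[N,2N).
\]
Then $f_{lo}=0$ and $\|f_0\|_{H^s}^2\sim\sum_N\alpha_N^2N^{2s-1}$. In case (a), take $\alpha_N=1/j$ if $N=2^{j^4}$, and $\alpha_N=0$ otherwise. In cases (b) and (c), take $\alpha_N=N^{3/q-1/2}\log N$. In each case $f$ has the stated regularity. From now on we only consider those $N$ for which $\alpha_N\ne0$. They satisfy $N^{-1/8}\le\alpha_N\le\log N$.

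Put $F_k=\cos(t|\nabla|)P_kf_0$ and $F=\sum_kg_kF_k$. A solution with data $v+\lambda f^\omega$ satisfies
\begin{equation}\label{Fid}
\lambda F=\psi-\cG(\one_{t>0}\psi^5)-W_0(t)\tilde v
\end{equation}
for some $\tilde v\in\dH^1$. The last term belongs to $S^1([0,T])$.

\smallskip
\emph{A necessary condition.} Fix $0\le\chi\in C_c^\infty(\bR^{1+3})$ with integral one, even in $t$ and radial in $x$. Choose its support so small that $\widehat\chi(\tau,\xi)\ge1/2$ for $|\tau|,|\xi|\le3$. For $t\in J$ and large $N$, define
\[
A_N[w](t)=\iint N^4\chi(N(t'-t),Nx)\,w(t',x)\,dx\,dt' .
\]
If $\psi\in S([0,T])$, then $F\in S([0,T])$ by \eqref{Fid} and Lemma \ref{lem:quintic}. H\"older's inequality then gives
\begin{equation}\label{neca}
\sup_NN^{-1/2}\|A_N[F]\|_{L^\infty(J)}<\infty .
\end{equation}

Suppose instead that $\psi\in L^q_{\rm loc}$. The first and last terms on the right of \eqref{Fid} contribute $O(N^{3/q})$ to $\|A_N[F]\|_{L^1(J)}$. By \eqref{mink}, the middle term contributes at most
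\[
C\int_{|x|\le1}\frac{\|\psi(\cdot,x)\|_{L^5([0,T])}^5}{|x|+1/N}\,dx .
\]
The numerator is in $L^{q/5}$, so this is $O(N^{1/2})$ for $q=6$ and $O(1)$ for $q=8$. Thus
\begin{equation}\label{necb}
\sup_NN^{-3/q}\|A_N[F]\|_{L^1(J)}<\infty .
\end{equation}

The conditions \eqref{neca} and \eqref{necb} do not involve $v$ or $\lambda$. By the zero-one law and Fernique's theorem, it remains to show that the relevant supremum has infinite expectation.

\smallskip
\emph{The Gaussian process.} For $n\in\mathcal I_N$, let $\Sigma_n=\sum_{|k-n|\le8}P_k$, and write
\[
\Sigma_nf_0-\alpha_Ne_n=\Sigma_n(f_0-\alpha_Ne_n)-\alpha_N(I-\Sigma_n)e_n .
\]
The function $f_0-\alpha_Ne_n$ has no frequencies in $||\xi|-n|<19$, and $\|\Pi_jf_0\|_{L^2}\lesssim j^{-1}\log j$. By the adjoint of \eqref{offdiag}, the first term has $L^2$ norm
\[
\lesssim\sum_{j\ge2,\ j\ne n}\frac{\log j}{j(j+n)|j-n|}\lesssim N^{-2}\log^2N .
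\]
The operator $I-\Sigma_n$ is a bounded function of $H$ which vanishes on $[(n-5)^2,(n+5)^2]$. By Lemma \ref{lem:DK}, the second term has $L^2$ norm $\lesssim\alpha_NN^{-2}$.

Next, $|A_N[w]|\lesssim N^{3/2}\|w\|_{L^\infty_tL^2_x}$. Also, in polar coordinates,
\[
A_N[\cos(t|\nabla|)e_n](t)=C\int\cos(tr)\,\widehat\chi\Big(\frac rN,\frac rN\theta\Big)\eta(r-n)\,dr=m_n\widehat\eta(t)\cos(nt)+O(N^{-1}),
\]
where $\theta$ is any unit vector and $m_n\sim1$. Therefore, uniformly in $t\in J$ and $n\in\mathcal I_N$,
\begin{equation}\label{block}
\sum_{|k-n|\le8}\frac{A_N[F_k](t)}{\widehat\eta(t)}=\alpha_N\big(m_n\cos(nt)+o(1)\big)\quad\text{as }N\to\infty .
\end{equation}

Let $X_N=A_N[F]/\widehat\eta$. For $N^{-1/2}\le|\sigma|\le1/10$ we have $\sum_{n\in\mathcal I_N}\cos(n\sigma)=O(N^{1/2})$. Hence, for $t,t'\in J$ with $|t-t'|\ge N^{-1/2}$,
\[
\sum_{n\in\mathcal I_N}\cos^2(nt)\sim N,\qquad\sum_{n\in\mathcal I_N}\big(\cos(nt)-\cos(nt')\big)^2\sim N .
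\]
The blocks $|k-n|\le8$ are disjoint. Applying the Cauchy--Schwarz inequality in each block, and then \eqref{block}, we obtain
\[
\bE|X_N(t)|^2\gtrsim N\alpha_N^2,\qquad\bE|X_N(t)-X_N(t')|^2\gtrsim N\alpha_N^2
\]
for such $t,t'$ and large $N$.

In cases (b) and (c), the first bound gives
\[
\bE\,N^{-3/q}\|A_N[F]\|_{L^1(J)}\gtrsim T\log N\longrightarrow\infty .
\]
In case (a), we apply Sudakov's inequality to about $TN^{1/2}$ equally spaced points of $J$. For $N=2^{j^4}$ it gives
\[
\bE\,N^{-1/2}\|A_N[F]\|_{L^\infty(J)}\gtrsim\alpha_N\sqrt{\log N}\sim j\longrightarrow\infty .
\]
So the corresponding necessary condition fails almost surely.
\end{proof}

\end{document}
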